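\documentclass[a4paper]{article}
\usepackage[margin=25mm,nohead]{geometry}
\usepackage{amssymb,amsthm,amsmath,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}

\newcommand{\tA}{\mathrm{A}}
\newcommand{\tB}{\mathrm{B}}
\newcommand{\tP}{\mathrm{P}}
\newcommand{\tC}{\mathrm{C}}
\newcommand{\tF}{\mathrm{F}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\pst}{\mathrm{P}_{st}}
\newcommand{\spt}{\mathrm{SpT}}
\newcommand{\cut}{\mathrm{Cut}}

\begin{document}

\title{A short proof of the Bern\'ath--Kir\'aly classification of\\
packing, covering and partitioning problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bern\'ath and Kir\'aly determined the complexity of 44 problems that
ask whether two objects (paths, circuits, trees, forests or cuts) can be
packed into, cover, or partition the edge set of a graph. We give a
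simpler proof of this classification that keeps the degree and
planarity restrictions of all their hardness results. Two constructions,
applied to the same Hamiltonian path instance, settle 31 of the
NP-complete cases. The main new step is a subcubic graph in which
deleting a candidate path leaves either a spanning tree or a
disconnected graph. One argument then serves both for packing and for
partitioning.
\end{abstract}

\section{Introduction}

Input graphs are undirected, connected and loopless, and have at least
two nodes. A graph is \textbf{subcubic} if its maximum degree is at most
3. For a node set $X$ of $G=(V,E)$, let $\delta(X)$ be the set of edges
with exactly one end in $X$. It is a \textbf{cut} if
$\emptyset\ne X\ne V$. For a path or circuit $Q$, we obtain $G-Q$ by
deleting the edges of $Q$ and keeping all nodes.

We use the notation of \cite{bk}. The object types are path ($\tP$),
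path with given ends ($\pst$), circuit ($\tC$), forest ($\tF$), tree
($\tT$), spanning tree ($\spt$) and cut ($\cut$). For types $\tA$ and
$\tB$ we look for one object of each type in the input graph. The two
must be edge-disjoint in the \textbf{packing problem} $\tA\wedge\tB$,
must together contain every edge in the \textbf{covering problem}
$\tA\cup\tB$, and must do both in the \textbf{partitioning problem}
$\tA+\tB$. If $\pst$ occurs twice, each path has its own pair of ends,
and the pairs may coincide. After discarding trivial and equivalent
questions, Bern\'ath and Kir\'aly are left with 44 problems, which they
classify as follows.

\begin{thm}[Bern\'ath and Kir\'aly \cite{bk}]\label{thm:main}
The problems in Table~\ref{tab} have the status shown there. The
hardness results hold for simple graphs, and the algorithms work for
multigraphs.
\end{thm}

\begin{table}[!ht]
\centering
\caption{THE 44 PROBLEMS, where $\tA,\tB\in\{\tP,\pst,\tC\}$}\label{tab}
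\medskip
\small
\begin{tabular}{|l|c|l|l|}
\hline
\textbf{Problems}&\textbf{Number}&\textbf{Status}&\textbf{Reference}\\
\hline\hline
$\tA+\tF$, $\tA+\cut$, $\tA\cup\cut$, $\tT+\cut$&10&
\textbf{NPC}, subcubic planar&Theorem \ref{thm:tri}(a)\\ \hline
$\tA+\tB$, $\tA\cup\tB$, $\tA+\tT$, $\tA+\spt$&18&
\textbf{NPC}, planar, degrees $\le4$&Theorem \ref{thm:tri}(b)\\ \hline
$\pst\wedge\spt$, $\tC\wedge\spt$, $\tT+\spt$&3&
\textbf{NPC}, subcubic&Theorem \ref{thm:ring}\\ \hline
$\cut+\tF$, $\cut\cup\cut$, $\tT+\tT$&3&
\textbf{NPC}&Section \ref{sec:rest}\\ \hline
$\tF+\tF$, $\spt+\spt$, $\spt\wedge\spt$&3&
\textbf{P}&Section \ref{sec:alg}\\ \hline
$\pst\wedge\tP_{s't'}$, $\pst\wedge\tC$, $\tC\wedge\tC$&3&
\textbf{P}&Section \ref{sec:alg}\\ \hline
$\cut\wedge\pst$, $\cut\wedge\tC$, $\cut\wedge\cut$, $\cut+\cut$&4&
\textbf{P}&Section \ref{sec:alg}\\ \hline
\end{tabular}
\end{table}

The third row has the longest of the graph proofs in \cite{bk}. There,
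following an idea of P\'alv\"olgyi \cite{pal}, a path chooses a truth
assignment by running along a chain of circuits. Nodes of degree 2 keep
it in the chain, and two triangles force its ends. For the complement of
the path, being connected and being a tree are different conditions on
the assignment. The three problems are therefore reduced from
\textsc{3SAT}, from a padded \textsc{3SAT} formula, and from
\textsc{One-In-Three 3SAT}, with a separate analysis each time. Yang
\cite{yang} proved the three problems hard in planar graphs of maximum
degree 4, using crossing gadgets and, for $\tT+\spt$, a procedure that
moves edges from one tree to the other. (He also showed that the planar
algorithm for $\tC\wedge\spt$ quoted in \cite{bk} is wrong, so that
remark is not part of Theorem~\ref{thm:main}.) Mao \cite{mao} gave
another proof for $\pst\wedge\spt$ in general graphs.

We keep the chain, the nodes of degree 2 and the two triangles, but our
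path chooses one arc out of each node of a digraph. Its complement is
then \emph{a tree whenever it is connected} (Claim~\ref{cl:ring}), and
all three results follow from this one fact. A related encoding of
directed Hamiltonicity as the breaking of a graph into a tree is due to
Demaine and Rudoy \cite{dr}.

For the first two rows our graphs are essentially those of \cite{bk},
and the simplification is in the analysis. In \cite{bk} the rows are
treated separately, and the second rests on Kotzig's theorem on line
graphs \cite{kotzig} together with edge counting. Here one observation
about triangles (Claim~\ref{cl:tri}) handles all 28 problems, and
Kotzig's theorem is not assumed.

We quote the NP-completeness of a few standard problems. As in
\cite{bk}, we also quote the five entries that were known earlier:
$\tT+\tT$, $\pst\wedge\tP_{s't'}$ and the fifth row. The rest of the
table is proved below. Section~\ref{sec:matroid} gives a short proof of
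the matroidal hardness results of \cite{bk} as well.

\section{NP-completeness proofs}

Membership in NP is obvious for all our problems, and all constructions
take polynomial time. We start from the following problem, which
Plesn\'ik \cite{ples} proved to be NP-complete.

\begin{prob}\label{prob:ham}
Given a planar digraph $D_0$ with at most three arcs incident to each
node, decide whether it has a directed Hamiltonian circuit.
\end{prob}

Leaving trivial cases aside, we assume that $D_0$ has at least two
nodes, has no loops or parallel arcs, is strongly connected, and is not
a directed circuit. Call an arc \textbf{forced} if it is the only arc
entering its head or the only arc leaving its tail. Every node has only
one entering arc or only one leaving arc, and every Hamiltonian circuit
uses all forced arcs. Subdivide each forced arc, and split one of the
subdividing nodes into a source $s$ and a sink $t$. Let $D$ be the
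resulting digraph, $V$ its node set, and $H$ its underlying graph.

The graph $H$ is connected and subcubic, $s$ and $t$ have degree 1, and
$H+st$ is planar. Moreover $H$ is simple, since one of any two opposite
arcs is forced. The only source of $D$ is $s$, the only sink is $t$, and
the maximum out-degree is exactly 2.

A Hamiltonian path of $H$ has ends $s$ and $t$, so it contains both
halves of every forced arc. Hence it uses one entering and one leaving
arc at each inner node, that is, it is directed. Thus $H$ and $D$ have
the same Hamiltonian paths, and these correspond to the Hamiltonian
circuits of $D_0$. We fix $D$ and $H$ for the next two subsections.

\subsection{NP-completeness proofs based on triangles}

\begin{thm}\label{thm:tri}
Let $\tA,\tB\in\{\tP,\pst,\tC\}$.
\begin{itemize}
\item[(a)] Problems $\tA+\tF$, $\tA+\cut$, $\tA\cup\cut$ and $\tT+\cut$
are NP-complete in simple subcubic planar graphs.
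\item[(b)] Problems $\tA+\tB$, $\tA\cup\tB$, $\tA+\tT$ and $\tA+\spt$
are NP-complete in simple planar graphs of maximum degree at most $4$.
\end{itemize}
\end{thm}

\begin{proof}
Take disjoint triangles $\Delta_v$ $(v\in V)$, and assign the edges of
$H$ at $v$ to different corners of $\Delta_v$. Each edge of $H$ now has
two corners. Joining each such pair by a path of length two gives the
graph $K_0$. Identifying each pair instead gives the graph $L_0$. Choose
unassigned corners $p$ of $\Delta_s$ and $q$ of $\Delta_t$. Let
$K_1=K_0+pq$ and $L_1=L_0+pq$, and let $L_2$ be $L_1$ with a new $p$-$q$
path of length two. These five graphs are simple and planar because
$H+st$ is. The degrees are at most 3 in $K_i$ and at most 4 in $L_i$.

For a problem that asks for $i$ circuits, our instance is $K_i$ in case
(a) and $L_i$ in case (b). Prescribed ends are always $p$ and $q$. We
show that the instance has a solution if and only if $H$ has a
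Hamiltonian path.

\begin{cl}\label{cl:tri}
Let $Q$ be a path in $K_0$ or $L_0$, or a circuit in $K_1$, $L_1$ or
$L_2$. If $Q$ has an edge in every $\Delta_v$, then $H$ has a
Hamiltonian path.
\end{cl}

\begin{proof}
In each $\Delta_v$, $Q$ has either one edge or two consecutive edges. So
$Q$ lists the nodes of $H$, each once, in a linear or cyclic order.
Between consecutive triangles $Q$ uses no triangle edge. Hence the
corresponding nodes are adjacent in $H$, or else they are $s$ and $t$
and $Q$ uses one of the added $p$-$q$ connections. A path $Q$ therefore
gives a Hamiltonian path of $H$. A circuit $Q$ gives a Hamiltonian
circuit of $H+st$, which contains $st$ because $s$ has degree 2 there.
\end{proof}

Suppose that there is a solution. Except in Problem $\tT+\cut$, one of
its objects is a path or circuit $Q$, and we choose a circuit if there
is one. If the other object is not a circuit, then it contains no
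triangle, so Claim~\ref{cl:tri} applies. The claim also applies if the
other object is a circuit. Indeed, if $Q$ had no edge in $\Delta_v$, the
other circuit would be $\Delta_v$, and $Q$ would contain all the other
triangles, of which there are at least two.

In Problem $\tT+\cut$ the cut has zero or two edges in each triangle, so
the tree has exactly one. A corner in $K_0$ is incident to at most one
edge outside its triangle, and the other nodes have degree 2. The tree
is thus a path, and the claim applies again.

Conversely, fix a Hamiltonian $s$-$t$ path of $H$. Its edges determine
an entry corner and an exit corner in each triangle, where we take $p$
as the first entry and $q$ as the last exit. Call the third corner
\textbf{spare}. From entry to exit there is a \textbf{short route} of
one edge and a \textbf{long route} through the spare corner.

(a) Let $Q$ be the $p$-$q$ path of $K_0$ that takes all the short
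routes. The remaining edges form the cut $\delta(X)$, where $X$ is the
set of spare corners. This cut is also a forest: the entries and exits
are leaves in it, and deleting them leaves only isolated nodes and
disjoint paths of length two. Adding $pq$ to $Q$ if a circuit is
required, we get a solution.

(b) In $L_0$ a spare corner is spare in every triangle containing it.
For each such node choose one of these triangles. Colour the long route
red and the short route blue in the chosen triangles, and do the
opposite in all others. (This is the decomposition in Kotzig's theorem.)
Each spare node is visited once by red and at most once by blue. So both
colours form $p$-$q$ paths, and the red one is a spanning tree of $L_0$
and of $L_1$. In $L_1$ and $L_2$, close the blue path with $pq$. In
$L_2$, also close the red path with the new path of length two. In each
case we get a solution.
\end{proof}

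\subsection{NP-completeness of Problems $\pst\wedge\spt$,
$\tC\wedge\spt$ and $\tT+\spt$}

\begin{thm}\label{thm:ring}
Problems $\pst\wedge\spt$, $\tC\wedge\spt$ and $\tT+\spt$ are
NP-complete in simple subcubic graphs.
\end{thm}

\begin{proof}
We build a graph $G$ from $D$ (see Figure~\ref{fig}). Start with the
nodes of $V$, a node $v^+$ for each $v\ne t$, and a node $v^-$ for each
$v\ne s$.
\begin{itemize}
\item For each arc $uv$ take a path on four new nodes, the \textbf{bar}
of $uv$. Join its nodes, in order, to $u^+,u,v,v^-$ by paths of length
two. We call these paths \textbf{legs} and their inner nodes
\textbf{midpoints}.
\item If two arcs leave $u$, close their bars into a circuit, the
\textbf{ring} of $u$. To do so, add a left node adjacent to the first
nodes of the two bars, and a right node adjacent to their last nodes.
\item Order the rings arbitrarily, and join the right node of each to
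the left node of the next by an edge. The rings and these edges form the
\textbf{chain}. Let $x$ be its first left node and $y$ its last right
node.
\end{itemize}
The graph $G$ is simple, connected and subcubic. The nodes $x,y$ have
degree 2, and $s,t$ have degree 1.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.85]
\draw[very thick] (-0.3,0)--(1,1)--(4,1)--(5.3,0)--(4,-1)--(1,-1)--cycle;
\draw[very thick,dashed] (-1.2,0)--(-0.3,0) (5.3,0)--(6.2,0);
\draw (1,-1)--(1,1) (2,-1)--(2,1) (3,1)--(3,2) (4,1)--(4,2)
      (3,-1)--(3,-2) (4,-1)--(4,-2);
\foreach \a/\b in {-0.3/0,5.3/0,1/1,2/1,3/1,4/1,1/-1,2/-1,3/-1,4/-1,
                   1/0,2/0,3/2,4/2,3/-2,4/-2}
  \node[circle,fill,inner sep=1.7pt] at (\a,\b) {};
\foreach \a/\b in {1/0.5,2/0.5,1/-0.5,2/-0.5,3/1.5,4/1.5,3/-1.5,4/-1.5}
  \node[circle,draw,fill=white,inner sep=1.3pt] at (\a,\b) {};
\node[right] at (1.03,0) {$u^+$};  \node[right] at (2.03,0) {$u$};
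\node[right] at (3.03,2) {$v$};    \node[right] at (4.03,2) {$v^-$};
\node[right] at (3.03,-2) {$w$};   \node[right] at (4.03,-2) {$w^-$};
\end{tikzpicture}
\caption{The ring (bold) of a node $u$ with leaving arcs $uv$ and $uw$.
Midpoints are white. Legs of other arcs are not shown.}\label{fig}
\end{figure}

A \textbf{selection} is a set $S$ of arcs containing exactly one arc out
of each $v\in V-t$. Thus $|S|=|V|-1$, and every Hamiltonian path of $D$
is a selection. Let $P_S$ be the $x$-$y$ path of the chain that uses the
bars of the arcs \emph{not} in $S$. Every $x$-$y$ path of the chain is
of this form.

\begin{cl}\label{cl:ring}
If $S$ is a Hamiltonian path of $D$, then $G-P_S$ is a spanning tree of
$G$. For every other selection, $G-P_S$ is disconnected.
\end{cl}

\begin{proof}
Deleting a leaf affects neither connectivity nor the existence of a
circuit. All nodes of $P_S$ are leaves of $G-P_S$. Delete them, and then
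the midpoints belonging to arcs outside $S$, which have become leaves.
We are left with the nodes $v,v^+,v^-$ and the bars and legs of the arcs
in $S$.

If no arc of $S$ enters some $v\ne s$, then $v^-$ is isolated and $S$ is
not a Hamiltonian path. Otherwise exactly one arc of $S$ enters each
$v\ne s$, because $|S|=|V|-1$. Then all the nodes $v^+$ and $v^-$ are
leaves. Pruning them, their legs and the ends of the bars leaves a
subdivision of $(V,S)$. Finally, $(V,S)$ has $|V|-1$ edges and maximum
degree at most 2, so it is either a Hamiltonian path or disconnected.
\end{proof}

A path or circuit whose deletion leaves a connected graph cannot pass
through a midpoint, since the midpoint would become isolated. Deleting
all midpoints from $G$ leaves the chain, some separate bars and isolated
nodes. With Claim~\ref{cl:ring}, this shows that each of the following
three instances is solvable if and only if $D$ has a Hamiltonian path.

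\medskip\noindent
\textbf{Problem $\pst\wedge\spt$.} Take $G$ with the prescribed ends $x$
and $y$. The $x$-$y$ paths avoiding the midpoints are exactly the paths
$P_S$.

\medskip\noindent
\textbf{Problem $\tC\wedge\spt$.} Take $G+xy$. The circuits avoiding the
midpoints are the rings and the circuits $P_S+xy$. Deleting the ring of
$u$ cuts off $u^+$ with its two legs. Deleting $P_S+xy$ leaves $G-P_S$.

\medskip\noindent
\textbf{Problem $\tT+\spt$.} Using four new nodes, add to $G$ the
triangles $ss's''$ and $tt't''$ and the edges $s''x$ and $yt''$. The
graph stays subcubic. If $S$ is a Hamiltonian path, extend $P_S$ by
$s's''x$ and $yt''t'$. The complement of this path is $G-P_S$ with four
new leaves, which is a spanning tree.

Conversely, let $T$ be a tree whose complement is a spanning tree. Then
$T$ misses an edge at every node, so it is a path. It has an edge in
both triangles, and its part between them avoids the midpoints. Hence
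$T$ contains $s''x$, $yt''$ and some $P_S$. Deleting only these edges
leaves $G-P_S$ with one triangle hanging at $s$ and one at $t$. This
graph is connected, and therefore so is $G-P_S$.
\end{proof}

\subsection{The remaining NP-complete problems}\label{sec:rest}

Problem $\cut+\tF$ asks for a partition of the nodes into two sets that
induce forests. It needs no gadget, because a known duality argument
applies, and even gives planarity. The argument is due to Stein
\cite{stein} and to Hakimi and Schmeichel \cite{hs}.

\begin{thm}
Problem $\cut+\tF$ is NP-complete in simple planar graphs.
\end{thm}

\begin{proof}
It is NP-complete to decide whether a 3-connected cubic planar graph $G$
has a Hamiltonian circuit \cite{gjt}. The planar dual $G^*$ is simple.
An edge set $Z$ is a cut of $G^*$ if and only if it is nonempty and has
even degree at every node of $G$. Its complement is a forest of $G^*$ if
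and only if $(V(G),Z)$ is connected. As $G$ is cubic, the two conditions
together say that $Z$ is a Hamiltonian circuit of $G$.
\end{proof}

The sets $\delta(X)$ and $\delta(Y)$ cover all edges exactly when
membership in $X$ and in $Y$ defines a proper 4-colouring. If one of
them is empty, we can use the other twice. So $\cut\cup\cut$ is the
NP-complete problem of 4-colourability \cite{gj}. Problem $\tT+\tT$ is
NP-complete in simple graphs by the theorem of P\'alv\"olgyi \cite{pal}.

\section{Algorithms}\label{sec:alg}

Let $G=(V,E)$ be a connected multigraph.

\paragraph{Forests and spanning trees.}
Matroid partitioning \cite{edm} finds in polynomial time the largest
size $r$ of a union of two forests. Problem $\tF+\tF$ asks whether
$r=|E|$, Problem $\spt\wedge\spt$ asks whether $r=2|V|-2$, and Problem
$\spt+\spt$ asks for both.

\paragraph{Paths and circuits.}
Problem $\pst\wedge\tP_{s't'}$ is polynomially solvable by the results
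of Seymour \cite{sey} and Thomassen \cite{tho}. A circuit through an
edge $e=uv$ consists of $e$ and a $u$-$v$ path in $G-e$. Trying every
choice of one edge for each required circuit reduces $\pst\wedge\tC$ and
$\tC\wedge\tC$ to at most $|E|^2$ instances of $\pst\wedge\tP_{s't'}$.
So the classification does not need the two direct algorithms of
\cite{bk}.

\paragraph{Cuts.}
A connected spanning subgraph meets every cut, while a subgraph missing
a node $v$ avoids $\delta(v)$. For $\cut\wedge\pst$ and $\cut\wedge\tC$
we therefore test whether a shortest $s$-$t$ path, or a shortest circuit
(if there is one), misses a node.

Problem $\cut\wedge\cut$ is solvable if and only if two nodes $u,v$ are
non-adjacent. In that case take $\delta(u)$ and $\delta(v)$. Otherwise
every cut is a connected spanning subgraph.

The symmetric difference of two distinct cuts is a cut. So if
$\cut+\cut$ is solvable, then $G$ is bipartite, and $|V|\ge3$ since $G$
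has two different cuts. Conversely, such a graph has a node $v$ with
$\delta(v)\ne E$, and then $\delta(v)$ and $E-\delta(v)$ form a
solution.

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Matroidal generalizations}\label{sec:matroid}

A \textbf{cut} of a matroid is the complement of a hyperplane. Building
on work of Khachiyan \cite{kha}, Bern\'ath and Kir\'aly showed that
three of the easy packing problems become hard in linear matroids. One
matrix proves all three statements. Its columns lie on the variant of
the moment curve used by Erickson \cite{eri}. Bentert et al.\
\cite{ben} use such points to show that covering by two hyperplanes is
hard, which is the case of two cuts below.

\begin{thm}[\cite{bk}]
Problems $\tC\wedge\tC$, $\cut\wedge\tC$ and $\cut\wedge\cut$ are
NP-complete for the column matroid of a given rational matrix.
\end{thm}

\begin{proof}
A solution can be checked by Gaussian elimination. We reduce from the
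NP-complete problem \textsc{Partition} \cite{gj}: given positive
integers $c_1,\dots,c_d$ with $d\ge2$, are there signs such that
$\sum\pm c_i=0$? Put $M=1+\sum c_i$ and consider the $2d$ distinct
numbers $2^iM\pm c_i$. If a subset has $k_i$ members in the $i$th pair,
then its sum differs from half of the total by
\[
M\sum_i(k_i-1)2^i+\sum_{i:\,k_i=1}\pm c_i .
\]
This vanishes only if both sums do, and the first sum vanishes only if
every $k_i=1$. Subtract the mean from each of the $2d$ numbers, and call
the resulting set $Z$. Then $Z$ has sum zero, and the \textsc{Partition}
instance is solvable if and only if some $d$ members of $Z$ have sum
zero.

Take the $d\times2d$ matrix with columns $(1,z,\dots,z^{d-2},z^d)$ for
$z\in Z$. Any $d-1$ columns are independent, by the Vandermonde
determinant. A set $X$ of $d$ columns is dependent if and only if some
nonzero polynomial of degree at most $d$, with no term of degree $d-1$,
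vanishes on $X$. Such a polynomial is a constant multiple of
$\prod_{z\in X}(\lambda-z)$, so it exists exactly when $X$ has sum zero.

If there is no such $X$, then the matroid is uniform of rank $d$. All
its circuits and cuts have $d+1$ of the $2d$ elements, so any two
intersect. If there is such an $X$, then $X$ and $Z-X$ both have sum
zero, so both are circuits of rank $d-1$. Both are hyperplanes, since
their polynomials have no further roots. Being complements of each
other, both are also cuts, and they solve all three problems.
\end{proof}

\end{document}
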